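\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[colorlinks, citecolor=green, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main result}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{solution}{Solution}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\supp}{supp}

\title{Every polyfold admits sc-smooth partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every polyfold, modeled on arbitrary sc-Banach spaces, admits sc-smooth partitions of unity. This settles a problem of Hofer--Wysocki--Zehnder. We deduce an approximation theorem for M-polyfolds and a de Rham theorem for polyfolds.
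\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Polyfold theory was created by Hofer--Wysocki--Zehnder \cite{HWZbook} in order to extract invariants from moduli spaces which are not cut out transversally.

Its strategy is to realize a moduli space as the zero set of a Fredholm section over a large ambient space, and then to perturb this section. Perturbations are found in charts. They must then be cut off, so that they are globally defined and supported in a prescribed region. Cutoff functions are needed again to extend perturbations and to integrate differential forms over the perturbed zero set. All of this rests on a question about the local models: \textit{Does the ambient space carry enough smooth functions to pass from local constructions to global ones?}

In the classical calculus on Banach spaces the answer is often no. A continuously differentiable function with bounded support on $C^0([0,1])$ or on $\ell^1$ vanishes identically. The same holds for $C^\infty$-functions on $L^p([0,1])$ unless $p$ is an even integer; see Kurzweil \cite{K}, Bonic--Frampton \cite{BF}, and \cite{DGZ}.

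Polyfolds are built on a different calculus. A Banach space $E_0$ is equipped with a scale of compactly embedded subspaces $E_0\supset E_1\supset\cdots$, and smoothness is replaced by ``sc-smoothness.'' A classically smooth function on $E_0$ is sc-smooth, so cutoff functions are available when $E_0$ is a Hilbert space. Partitions of unity were constructed for Hilbert models in \cite[Thm.~5.8]{HWZ3}, and such models are assumed for this purpose in \cite{HWZint}. It is remarked in \cite{HWZsc} that many other scales have partitions of unity as well. In the general theory, however, the existence of sc-smooth bump functions and the existence of sc-smooth partitions of unity appear as two separate hypotheses. Hofer--Wysocki--Zehnder state it as an open problem whether these two hypotheses are equivalent \cite[\S5.4.2]{HWZbasic}; see also \cite[\S5.5]{HWZbook}. Behind their problem lies the more basic question of whether either hypothesis can fail.

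We show that neither can. As in \cite{HWZint}, the underlying space of an M-polyfold or polyfold is paracompact by definition; this is necessary even for continuous partitions of unity.

\begin{mainresult}
Let $Z$ be an M-polyfold or a polyfold, modeled on arbitrary sc-Banach spaces. Then every open cover of $Z$ has a subordinate sc-smooth partition of unity.
\end{mainresult}

Boundaries and corners are allowed, and no tameness or second countability is assumed. The hypotheses on bump functions and partitions of unity in the perturbation and integration theory of \cite{HWZbook} therefore hold automatically for these spaces. This includes models such as $E_m=C^m(S^1)$, a standard motivating example for the theory \cite{FFGW, FZW}, whose level zero has no $C^1$ bump function.

The idea is to allow the norm to have singularities, and to control where they lie. We construct an equivalent norm on $E_0$ which is classically smooth outside a closed set, and arrange that this set meets $E_1$ only at the origin. The sc-calculus differentiates only at points of $E_1$, so it does not detect the remaining singularities.

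Our norm is built by summing convex functions of linear functionals with increasing thresholds. This device goes back to Kuiper's smooth norm on $c_0$, which appears in \cite{BF}. Smooth norms on normed spaces of countable algebraic dimension were obtained by Vanderwerff \cite{V}, H\'ajek \cite{H}, and Deville--Fonf--H\'ajek \cite{DFH}. The closest result we know is due to Dantas--H\'ajek--Russo \cite{DHR}, who found $C^\infty$ norms on certain dense subspaces of $\ell^p$ which contain dense operator ranges. Our observation is that compactness alone suffices, in every Banach space. We also mention Goodman's partitions of unity on separable Banach spaces \cite{Go}, which are differentiable to first order in a weakened sense.

We give two applications. First, every continuous map between M-polyfolds can be approximated by an sc-smooth map with values in the smooth points, and consequently all levels of an M-polyfold have the same homotopy type. Second, the sc-de Rham cohomology, on which the polyfold invariants are defined, depends only on the underlying topological space:
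\[
	H^*_{\dR}(Z)\;\cong\;\check H^*(Z;\R).
\]
The local ingredient here, a Poincar\'e lemma for sc-differential forms, is due to Hofer--Wysocki--Zehnder \cite{HWZint}. To our knowledge the global isomorphism has not appeared before.

In \S\ref{sec:background} we collect the definitions and the quoted facts.
In \S\ref{sec:smoothing} we prove an abstract smoothing theorem for norms and obtain bump functions on all sc-Banach spaces.
In \S\ref{sec:partitions} we pass to polyfolds and prove the main result.
The approximation theorem is proved in \S\ref{sec:approximation}, and the de Rham theorem in \S\ref{sec:derham}.

\section{Sc-smooth functions and polyfolds}
\label{sec:background}

All vector spaces are real, and paracompact spaces are understood to be Hausdorff. The symbols $C^1$ and $C^\infty$ refer to classical Fr\'echet differentiability.

\subsection{What is an sc-smooth function?}

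An \textbf{sc-Banach space} $E$ is a sequence of Banach spaces $E_0\supset E_1\supset\cdots$, with norms $|\cdot|_m$, such that each inclusion $E_{m+1}\to E_m$ is compact and $E_\infty:=\bigcap_m E_m$ is dense in every $E_m$. Elements of $E_\infty$ are called \textbf{smooth points}. We write $E^m$ for the shifted scale $(E_{m+i})_{i\geq0}$. A subset $A\subset E_0$ inherits the levels $A_m:=A\cap E_m$ and the shifts $A^m$. Topological notions refer to level zero unless stated otherwise, and $B(x,R)$ denotes an open ball in $E_0$.

A \textbf{partial quadrant} $C\subset E$ is the image of $[0,\infty)^n\oplus E'$ under a linear map $\R^n\oplus E'\to E$ which is an isomorphism on every level. It is convex, and $C_\infty$ is dense in every $C_m$.

Let $U\subset C$ be relatively open and let $F$ be an sc-Banach space. A map $f:U\to F$ is $\ssc^0$ if it restricts to continuous maps $U_m\to F_m$ for all $m$. It is $\ssc^1$ if, in addition, for every $x\in U_1$ there is a bounded operator $Df(x):E_0\to F_0$ with
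\begin{equation}\label{eq:sc1}
	|f(x+h)-f(x)-Df(x)h|_0=o(|h|_1)\qquad\text{for } x+h\in U_1,
\end{equation}
and the \textbf{tangent map}
\[
	Tf:TU:=U^1\oplus E\to TF,\qquad (x,h)\mapsto (f(x),Df(x)h)
\]
is $\ssc^0$. Inductively, $f$ is $\ssc^{k+1}$ if it is $\ssc^1$ and $Tf$ is $\ssc^k$. It is \textbf{sc-smooth} if it is $\ssc^k$ for every $k$. These conditions are local on $U$.

We use the following facts from \cite{HWZsc}; they are also stated in \cite[\S\S1.2--1.3]{HWZbook}.

\begin{proposition}\label{prop:calculus}
Let $U$ be relatively open in a partial quadrant of $E$.
\begin{enumerate}[label=\textup{(\roman*)}]
	\item Compositions of sc-smooth maps are sc-smooth.
	\item If $f:U\to F$ is sc-smooth, then so is $f:U^m\to F^m$ for every $m$.
	\item If $f:U_m\to F_m$ is $C^\infty$ for every $m$, then $f$ is sc-smooth.
	\item An $\ssc^0$-map $f:U\to\R^d$ is $\ssc^1$ if and only if it is $C^1$ on $U_1$, its derivative at each $x\in U_1$ extends to a bounded operator $Df(x):E_0\to\R^d$, and $(x,h)\mapsto Df(x)h$ is continuous on $U_1\times E_0$.
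\end{enumerate}
\end{proposition}

In particular, sums and products of sc-smooth functions are sc-smooth.

\subsection{M-polyfolds}

An \textbf{sc-retract} is the image $O=r(U)$ of an sc-smooth map $r:U\to U$ with $r\circ r=r$. It carries the subspace topology from $E_0$. A map $f$ defined on $O$ is sc-smooth if $f\circ r$ is sc-smooth. Thus the restriction to $O$ of an sc-smooth function on $E$ is sc-smooth.

An \textbf{M-polyfold} is a paracompact space $X$ with an atlas of homeomorphisms from open subsets onto sc-retracts, whose transition maps are sc-smooth. It has levels $X_m$, shifts $X^m$, and a tangent bundle $TX\to X^1$. The set $X_\infty$ of smooth points is dense in every level. Being paracompact and locally metrizable, $X$ is metrizable, so its open subsets are again M-polyfolds.

\subsection{Polyfolds at the local level}

An \textbf{ep-groupoid} is a groupoid whose objects $X$ and morphisms $\mathbf X$ are M-polyfolds, whose structure maps are sc-smooth, and which satisfies two conditions:
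\begin{itemize}
	\item the source and target maps $s,t:\mathbf X\to X$ are local sc-diffeomorphisms;
	\item every object has a neighborhood $V$ such that $t:s^{-1}(\overline V)\to X$ is proper.
\end{itemize}
We denote the orbit space by $Z=|X|$ and the quotient map by $\pi:X\to Z$. This map is open. A \textbf{polyfold} is a paracompact space together with an equivalence class of presentations as such an orbit space; we always work with a fixed presentation. An M-polyfold is the special case in which all morphisms are identities.

A morphism $\gamma:y\to y'$ determines a germ of an sc-diffeomorphism $\tau_\gamma:=t\circ s^{-1}$ at $y$, where $s$ is inverted near $\gamma$. These germs satisfy $\tau_{\gamma'\gamma}=\tau_{\gamma'}\circ\tau_\gamma$. A function or differential form is \textbf{invariant} if it is preserved by all $\tau_\gamma$. A function $f$ on an open set $W\subset Z$ is \textbf{sc-smooth} if the invariant function $f\circ\pi$ is sc-smooth on $\pi^{-1}(W)$. Such an $f$ is continuous.

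\begin{proposition}[{\cite{HWZ3}; see \cite[\S1.1]{HWZint}}]\label{prop:local}
Let $x$ be an object of an ep-groupoid. Its isotropy group $G$ is finite, and acts by sc-diffeomorphisms on an open neighborhood $U_x$ of $x$, fixing $x$. Moreover, there is an sc-smooth map $\Gamma:G\times U_x\to\mathbf X$ such that $\Gamma(g,y)$ is a morphism $y\to gy$, and every morphism between points of $U_x$ is uniquely of this form.
\end{proposition}

We record a standard consequence.

\begin{lemma}\label{lem:descent}
Let $V\subset U_x$ be open and $G$-invariant. Every $G$-invariant sc-smooth function on $V$ extends uniquely to an invariant sc-smooth function on $\pi^{-1}(\pi(V))$. The same holds for sc-differential forms, and after any shift of levels.
\end{lemma}

\begin{proof}
Let $\omega$ be the function or form. Given $y\in\pi^{-1}(\pi(V))$, choose a morphism $\gamma$ from $y$ into $V$, and define the extension near $y$ to be $\tau_\gamma^*\omega$. Any other choice has the form $\Gamma(g,t(\gamma))\gamma$, and its germ is $g\circ\tau_\gamma$. Since $g^*\omega=\omega$, the local definitions agree. Invariance follows from $\tau_{\gamma'\gamma}=\tau_{\gamma'}\circ\tau_\gamma$, and invariance also forces our formula.
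\end{proof}

\begin{definition}
Let $(W_\alpha)$ be an open cover of $Z$. A subordinate \textbf{sc-smooth partition of unity} is a family of sc-smooth functions $\lambda_\alpha:Z\to[0,1]$ such that $\supp\lambda_\alpha\subset W_\alpha$, the supports form a locally finite family, and $\sum_\alpha\lambda_\alpha=1$.
\end{definition}

\section{The abstract smoothing theorem}
\label{sec:smoothing}

\subsection{Classical smoothness versus sc-smoothness}

On level zero, the definition of an sc-smooth function asks only for continuity. The following lemma makes use of this.

\begin{lemma}\label{lem:invisible}
Let $E$ be an sc-Banach space and let $f:E_0\to\R$ be continuous. Suppose that $f$ is $C^\infty$ on an open set $P\subset E_0$ which contains $E_1$. Then $f$ is sc-smooth on all of $E$.
\end{lemma}

\begin{proof}
The function $f$ is $\ssc^0$ because the inclusions $E_m\to E_0$ are continuous. By Proposition~\ref{prop:calculus}(iii), $f|_P$ is sc-smooth. Since $P_m=E_m$ for every $m\geq1$, condition \eqref{eq:sc1} is the same for $f$ and for $f|_P$, and $TP=E^1\oplus E=TE$. Hence $f$ is $\ssc^1$, and its tangent map $Tf=T(f|_P)$ is sc-smooth.
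\end{proof}

\subsection{Statement and proof of the abstract smoothing theorem}

Every point of $E_1$ is a multiple of a point of one fixed compact subset of $E_0$. This is the only property of the scale that we need.

Call a function on an open subset of a Banach space $Y$ \textbf{locally cylindrical} if near each point it has the form $\sigma\circ L$, where $L:Y\to\R^d$ is bounded and linear and $\sigma$ is a $C^\infty$-function on an open subset of $\R^d$. Such a function is $C^\infty$.

\begin{theorem}[Abstract smoothing theorem]\label{thm:smoothing}
Let $(Y,|\cdot|)$ be a Banach space, let $K\subset Y$ be compact, and let $0<\theta<1$. There exist a norm $N$ on $Y$ and an open set $P\subset Y$ such that:
\begin{itemize}
	\item $|x|\leq N(x)\leq(1-\theta)^{-1}|x|$ for all $x\in Y$;
	\item $N$ is locally cylindrical on $P$;
	\item $P$ contains every nonzero vector of the form $ck$ with $c\in\R$ and $k\in K$.
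\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $K$ is nonempty.

\smallskip\noindent
\textit{Step 1: Construction of the norm.}
For each $j\geq0$ choose a finite $4^{-j}$-net in $K$. For each point $p$ of this net, the Hahn--Banach theorem gives a functional $\psi$ of norm at most one with $\psi(p)=|p|$. Let $\Psi_j$ be the resulting finite set of functionals. If $|k-p|\leq4^{-j}$, then $\psi(k)\geq|k|-2\cdot4^{-j}$. Therefore
\begin{equation}\label{eq:norming}
	\max_{\psi\in\Psi_j}|\psi(ck)|\;\geq\;|ck|-2|c|\,4^{-j}
	\qquad\text{for all } c\in\R,\ k\in K.
\end{equation}

Next choose thresholds which increase to $1$ at a slower rate:
\[
	a_j:=1-\theta\,2^{-j}.
\]
Let $\chi_j:\R\to[0,\infty)$ be smooth, even, and convex, with $\chi_j=0$ on $[-a_j,a_j]$ and $\chi_j(a_{j+1})=2$. For example, take a multiple of $h(t-a_j)+h(-t-a_j)$, where $h$ is smooth and convex, vanishes on $(-\infty,0]$, and is positive on $(0,\infty)$. Define
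\[
	\Phi:Y\to[0,\infty],\qquad \Phi(x):=\sum_{j\geq0}\ \sum_{\psi\in\Psi_j}\chi_j(\psi(x)).
\]
This function is even, convex, and lower semicontinuous. If $|x|\leq a_i$, then all terms with $j\geq i$ vanish. In particular $\Phi(x)=0$ for $|x|\leq 1-\theta$, and for each $i\geq 1$ we can write
\begin{equation}\label{eq:finite}
	\Phi(x)=\Phi_i(L_ix)\qquad\text{for } |x|\leq a_i.
\end{equation}
Here $L_i:Y\to\R^{d_i}$ lists the functionals in $\Psi_0,\ldots,\Psi_{i-1}$, and $\Phi_i:\R^{d_i}\to\R$ is smooth and convex with $\Phi_i(0)=0$. Thus $\Phi$ is finite and continuous on the open unit ball.

The set
\[
	D:=\{x\in Y\mid |x|\leq1,\ \Phi(x)\leq1\}
\]
is closed, convex, and symmetric, and it lies between the closed balls of radii $1-\theta$ and $1$. It is therefore the closed unit ball of a norm $N$ which satisfies the first assertion. We set
\[
	P:=\{x\in Y\mid N(x)>|x|\}.
\]
This set is open, and it is invariant under multiplication by nonzero scalars.

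\smallskip\noindent
\textit{Step 2: The norm is locally cylindrical on $P$.}
Let $x\in P$ and put $y:=x/N(x)$. Then $y\in D$ and $|y|<1$. If $\Phi(y)<1$, then $(1+\varepsilon)y\in D$ for small $\varepsilon>0$, which contradicts $N(y)=1$. Hence
\begin{equation}\label{eq:implicit}
	\Phi\big(x/N(x)\big)=1\qquad\text{for all } x\in P.
\end{equation}
Fix $x$ and $y$ as above, choose $i\geq 1$ with $|y|<a_i$, and put $v:=L_iy$. Consider the equation
\[
	\Phi_i(w/s)=1,\qquad (w,s)\in\R^{d_i}\times(0,\infty).
\]
It has the solution $(L_ix,N(x))$, where the derivative of the left-hand side with respect to $s$ is $-d\Phi_i(v)v/N(x)$. By convexity,
\[
	d\Phi_i(v)v\;\geq\;\Phi_i(v)-\Phi_i(0)=1.
\]
By the finite-dimensional implicit function theorem, the solutions near $(L_ix,N(x))$ form the graph $s=\sigma(w)$ of a smooth function. By \eqref{eq:finite}, \eqref{eq:implicit}, and the continuity of $N$, the pair $(L_ix',N(x'))$ is such a solution for all $x'$ near $x$. Thus $N=\sigma\circ L_i$ near $x$.

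\smallskip\noindent
\textit{Step 3: The set $P$ contains the nonzero multiples of points of $K$.}
Let $x=ck\neq0$. After rescaling we may assume that $|x|=1$. Choose $j$ so large that
\[
	2|c|\,4^{-j}<\theta\,2^{-j-1}.
\]
By \eqref{eq:norming}, some $\psi\in\Psi_j$ satisfies $|\psi(x)|>a_{j+1}$. Put $t:=a_{j+1}/|\psi(x)|\in(0,1)$. Then $\Phi(tx)\geq\chi_j(a_{j+1})=2$, so $tx\notin D$. It follows that $N(x)>1/t>1=|x|$, that is, $x\in P$.
\end{proof}

Together with Lemma~\ref{lem:invisible}, the theorem produces bump functions.

\begin{corollary}\label{cor:bump}
Let $E$ be any sc-Banach space, let $x\in E_0$, and let $R>0$. There is an sc-smooth function $\beta:E\to[0,1]$ which equals $1$ near $x$ and vanishes outside $B(x,R)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:smoothing} with $Y=E_0$, $\theta=1/2$, and $K$ the closure in $E_0$ of the unit ball of $E_1$. We obtain a norm $N$, with $|\cdot|_0\leq N\leq2|\cdot|_0$, which is $C^\infty$ on an open set $P\supset E_1\setminus\{0\}$.

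Choose a smooth point $q$ with $|x-q|_0<R/8$. Choose a smooth function $\rho:\R\to[0,1]$ which equals $1$ on $(-\infty,R/4]$ and $0$ on $[R/2,\infty)$, and set
\[
	\beta(y):=\rho\big(N(y-q)\big).
\]
This function is continuous on $E_0$. It equals $1$ on the open set $P':=\{y\mid N(y-q)<R/4\}$, which contains both $x$ and $q$. If $\beta(y)\neq0$, then $|y-q|_0<R/2$, and so $y\in B(x,R)$. Finally, $\beta$ is $C^\infty$ on $(q+P)\cup P'$. This open set contains $E_1$ because $q\in E_1$. By Lemma~\ref{lem:invisible}, $\beta$ is sc-smooth.
\end{proof}

\subsection{The role of compactness}

The following consequence of the smoothing theorem is not needed later, but it shows that the hypothesis of compactness is sharp. We equip the range of an operator with the norm of the target. A norm is called $C^k$ if it is $C^k$ away from the origin.

\begin{corollary}
The range of a compact operator between Banach spaces admits an equivalent $C^\infty$ norm. Conversely, if the range of a bounded operator from a Banach space to $\ell^1$ admits an equivalent $C^1$ norm, then the operator is compact.
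\end{corollary}

\begin{proof}
For the first statement, apply Theorem~\ref{thm:smoothing} to the closure of the image of the unit ball.

Now let $T$ be a noncompact operator into $\ell^1$. Choose a bounded sequence $(x_n)$ such that $(Tx_n)$ has no convergent subsequence. By the Schur property it has no weakly Cauchy subsequence. By Rosenthal's theorem \cite{R}, a bounded sequence with this property has a subsequence equivalent to the unit vector basis of $\ell^1$; we pass to this subsequence. Since $\sum c_nTx_n=T(\sum c_nx_n)$ for $(c_n)\in\ell^1$, the range of $T$ contains an isomorphic copy of $\ell^1$. But $\ell^1$ has no $C^1$ bump function \cite{BF, DGZ}, and hence no equivalent $C^1$ norm.
\end{proof}

\section{Partitions of unity on polyfolds}
\label{sec:partitions}

Let $Z=|X|$ be a polyfold. Two matters separate Corollary~\ref{cor:bump} from the main result.

\begin{problem}
A bump function in a chart need not be invariant under the morphisms of $X$.
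\end{problem}

\begin{problem}
The space $Z$ need be neither locally compact nor second countable, so we must explain how to assemble bump functions into a locally finite family.
\end{problem}

Both are handled by classical arguments.

\begin{solution}
Multiply the translates of the bump function under the finite isotropy group.
\end{solution}

\begin{solution}
Compactness of the scale forces the local models to be separable. This reduces the construction to the countable case, as in \cite{BF}.
\end{solution}

\subsection{Invariant bump functions}

\begin{proposition}\label{prop:bumpZ}
Let $W\subset Z$ be open and let $z\in W$. There is an sc-smooth function $Z\to[0,1]$ which equals $1$ near $z$ and has support in $W$.
\end{proposition}

\begin{proof}
Write $z=\pi(x)$, and let $G$ and $U_x$ be as in Proposition~\ref{prop:local}. Paracompact spaces are regular, so $z$ has an open neighborhood $W'$ whose closure lies in $W\cap\pi(U_x)$. Choose a chart $\varphi:V\to O\subset E$ of $X$ around $x$. Choose also an open neighborhood $V'\subset\pi^{-1}(W')$ of $x$ whose closure in $X$ lies in $V$.

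For small $R>0$ we have $O\cap B(\varphi(x),R)\subset\varphi(V')$. Let $\beta$ be given by Corollary~\ref{cor:bump} for this ball. Then $\beta\circ\varphi$ is sc-smooth on $V$ and vanishes outside $V'$. Its extension by zero is an sc-smooth function $b:X\to[0,1]$.

The function $y\mapsto\prod_{g\in G}b(gy)$ on $U_x$ is sc-smooth and $G$-invariant. It equals $1$ near $x$ and vanishes outside $V'$. By Lemma~\ref{lem:descent} it defines an sc-smooth function on $\pi(U_x)$. This function equals $1$ near $z$, since $\pi$ is open, and it vanishes outside $W'$. Its extension by zero to $Z$ has the required properties.
\end{proof}

\subsection{From bump functions to partitions of unity}

\begin{lemma}\label{lem:countable}
The space $Z$ is a disjoint union of second countable open subsets.
\end{lemma}

\begin{proof}
For any sc-Banach space $E$, the unit ball of $E_1$ is totally bounded in $E_0$, and its span is dense. Hence $E_0$ is separable and every sc-retract is second countable. Since $\pi$ is continuous and open, $Z$ is locally second countable.

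By paracompactness, $Z$ has a locally finite cover by nonempty second countable open sets. Each member of this cover is Lindel\"of, and therefore meets only countably many other members. Call two members equivalent if they are joined by a finite chain of members in which consecutive sets intersect. Each equivalence class is countable, and the unions of the classes give the decomposition.
\end{proof}

\begin{theorem}\label{thm:partition}
Every open cover $(W_\alpha)$ of an M-polyfold or polyfold $Z$ has a subordinate sc-smooth partition of unity.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:countable} we may assume that $Z$ is second countable. By Proposition~\ref{prop:bumpZ} and the Lindel\"of property, there are sc-smooth functions $\beta_n:Z\to[0,1]$, $n\geq1$, and indices $\alpha(n)$, such that $\supp\beta_n\subset W_{\alpha(n)}$ and the interiors $I_n$ of the sets $\{\beta_n=1\}$ cover $Z$. Define
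\[
	\mu_n:=\beta_n\prod_{i<n}(1-\beta_i).
\]
On $I_l$ we have $\mu_n=0$ for all $n>l$. Hence the supports of the $\mu_n$ are locally finite. Moreover, on $I_l$,
\[
	\sum_n\mu_n=1-\prod_{i\leq l}(1-\beta_i)=1.
\]
Set $\lambda_\alpha:=\sum_{\alpha(n)=\alpha}\mu_n$. These functions are sc-smooth, have locally finite supports, and sum to $1$. A locally finite union of closed sets is closed, so $\supp\lambda_\alpha\subset W_\alpha$.
\end{proof}

This proves the main result. In particular, the two hypotheses in the problem of Hofer--Wysocki--Zehnder are equivalent, since both always hold. For a cover by two sets we obtain an Urysohn lemma.

\begin{corollary}\label{cor:urysohn}
If $A\subset W\subset Z$, with $A$ closed and $W$ open, then there is an sc-smooth function $Z\to[0,1]$ which equals $1$ on $A$ and has support in $W$.
\end{corollary}

\section{Approximation of continuous maps between M-polyfolds}
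\label{sec:approximation}

\subsection{Smoothing maps}

Let $X$ and $Y$ be M-polyfolds. We call a map $g:X\to Y$ \textbf{smoothing} if $g(X)\subset Y_\infty$ and $g:X\to Y^m$ is sc-smooth for every $m$. This is a local condition on $X$. The basic example is a locally finite sum $\sum_i\lambda_iq_i$, where the $\lambda_i$ are sc-smooth functions on $X$ and the $q_i$ are smooth points of an sc-Banach space. By Proposition~\ref{prop:calculus}(i) and (ii), a smoothing map followed by an sc-smooth map is smoothing.

We adapt the usual chart-by-chart proof of smooth approximation, using the retractions to return to the target.

\begin{theorem}\label{thm:approximation}
Let $f:X\to Y$ be a continuous map between M-polyfolds, and let $\cN\subset X\times Y$ be an open neighborhood of its graph. There is a homotopy $H:[0,1]\times X\to Y$ from $f$ to a smoothing map, such that the graph of each $H(t,\cdot)$ lies in $\cN$. If $f$ is $\ssc^0$, then $H$ restricts to a continuous map $[0,1]\times X_m\to Y_m$ for every $m$.
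\end{theorem}

\begin{proof}
By Lemma~\ref{lem:countable} we may assume that $X$ is second countable. Choose a locally finite open cover $(V_n)_{n\geq1}$ such that each $f(\overline{V_n})$ lies in a chart domain $W_n\subset Y$. By the shrinking lemma there are closed sets $A_n\subset V_n$ whose interiors cover $X$. By Corollary~\ref{cor:urysohn} there are sc-smooth functions $\beta_n:X\to[0,1]$ with $\beta_n=1$ on $A_n$ and $\supp\beta_n\subset V_n$.

The set $\bigcup_n\overline{V_n}\times(Y\setminus W_n)$ is closed and misses the graph of $f$. We remove it from $\cN$. Every map whose graph lies in $\cN$ now sends $V_n$ into $W_n$.

Put $f_0:=f$, and suppose that a continuous map $f_{n-1}$ with graph in $\cN$ has been constructed. Write the $n$th chart as $\varphi:W_n\to O=r(U)$, where $U\subset C\subset E$, and put $u:=\varphi\circ f_{n-1}|_{V_n}$. For each $x\in V_n$, continuity gives a number $\varepsilon_x>0$ and an open neighborhood $S_x\subset V_n$ of $x$ such that, with $Q_x:=C\cap B(u(x),3\varepsilon_x)$,
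\begin{equation}\label{eq:small}
	u(S_x)\subset B(u(x),\varepsilon_x),\qquad Q_x\subset U,\qquad S_x\times\varphi^{-1}(r(Q_x))\subset\cN.
\end{equation}
Choose a point $q_x\in C_\infty\cap B(u(x),\varepsilon_x)$. By Theorem~\ref{thm:partition} there is an sc-smooth partition of unity $(\lambda_x)$ on $V_n$ subordinate to $(S_x)$. Define the smoothing map
\[
	v:=\sum_x\lambda_xq_x:V_n\to E.
\]

Fix $y\in V_n$. Among the finitely many $x$ with $\lambda_x(y)>0$, take one for which $\varepsilon_x$ is largest. If $\lambda_{x'}(y)>0$, then
\[
	|q_{x'}-u(x)|_0\leq|q_{x'}-u(y)|_0+|u(y)-u(x)|_0<2\varepsilon_{x'}+\varepsilon_x\leq3\varepsilon_x.
\]
Thus the convex set $Q_x$ contains $u(y)$, $v(y)$, and the segment between them. By \eqref{eq:small}, the formula
\[
	H_n(t,y):=\varphi^{-1}\circ r\big(u(y)+t\beta_n(y)(v(y)-u(y))\big)
\]
defines a homotopy on $V_n$ with graphs in $\cN$. It agrees with $f_{n-1}$ for $t=0$ and outside $\supp\beta_n$, so we may extend it by $f_{n-1}$ to all of $X$. Put $f_n:=H_n(1,\cdot)$.

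On the interior of $A_n$ we have $f_n=\varphi^{-1}\circ r\circ v$, which is smoothing. The formula also shows that $f_n$ is smoothing on every open set on which $f_{n-1}$ is smoothing. If $f_{n-1}$ is $\ssc^0$, then $H_n$ is continuous on every level.

Finally, concatenate these homotopies, running $H_n$ on the interval $[1-2^{1-n},1-2^{-n}]$. Every point of $X$ has a neighborhood on which all but finitely many $H_n$ are stationary. Hence the concatenation extends continuously to $t=1$, and it does so on every level if $f$ is $\ssc^0$. Its endpoint agrees locally with $f_n$ for all large $n$, and is therefore smoothing.
\end{proof}

\subsection{The homotopy type of the levels}

Give $X_\infty$ the coarsest topology for which all inclusions $X_\infty\to X_m$ are continuous. For open subsets of Banach spaces, results of the following kind are due to Palais \cite{P}.

\begin{corollary}
For every M-polyfold $X$ and every $1\leq m\leq\infty$, the inclusion $X_m\to X$ is a homotopy equivalence.
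\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:approximation} to the identity of $X$. The endpoint $g$ of the homotopy is a continuous map $X\to X_m$. The homotopy $H$, together with its restriction to $[0,1]\times X_m$, shows that $g$ is a homotopy inverse of the inclusion.
\end{proof}

\section{The de Rham theorem for polyfolds}
\label{sec:derham}

Our last application identifies the cohomology of the complex of sc-differential forms.

\subsection{The sc-de Rham complex}

We recall the definitions from \cite[\S1.2]{HWZint} and \cite[Ch.~4]{HWZbook}. An \textbf{sc-differential $k$-form} on an M-polyfold $X$ is an sc-smooth map $\bigoplus_kTX\to\R$ which is multilinear and alternating on each fiber. For $k=0$ we take this to mean an sc-smooth function on $X^1$. Let $\Omega^k(X)$ be the space of these forms. A form is determined by its values at smooth points on smooth tangent vectors, so restriction gives inclusions
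\[
	\Omega^k(X)\subset\Omega^k(X^1)\subset\Omega^k(X^2)\subset\cdots.
\]
The exterior derivative loses one level:
\[
	d:\Omega^k(X^m)\to\Omega^{k+1}(X^{m+1}).
\]
It is local, satisfies $d^2=0$ and the Leibniz rule, and commutes with pullback by sc-smooth maps. On a relatively open subset of a partial quadrant it is given by the classical formula. Pullbacks and wedge products preserve $m$.

For a polyfold $Z=|X|$, let $\Omega^*_\infty(Z)$ be the complex of invariant forms in $\bigcup_m\Omega^*(X^m)$. Its cohomology is the \textbf{sc-de Rham cohomology} $H^*_{\dR}(Z)$.

A form in this complex must be defined on a single level $X^m$ over all of $X$, and this is not a local condition. To apply the usual sheaf-theoretic proof of the de Rham theorem, we must therefore keep track of levels.

\subsection{The Poincar\'e lemma without loss of levels}

A Poincar\'e lemma for sc-differential forms is proved in \cite{HWZint}. We give a proof of the precise version that we need, which holds near every point of level zero.

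\begin{lemma}\label{lem:integral}
Let $U$ be relatively open in a partial quadrant of $E$, and let $F:[0,1]\times U\to\R^d$ be sc-smooth. Then $I(F):=\int_0^1F(t,\cdot)\,dt$ is sc-smooth on $U$.
\end{lemma}

\begin{proof}
By compactness of $[0,1]$, the map $I(F)$ is continuous on level zero, and hence $\ssc^0$. By Proposition~\ref{prop:calculus}(iv), $F$ is $C^1$ on $[0,1]\times U_1$. Therefore $I(F)$ is $C^1$ on $U_1$, with derivative
\[
	(x,h)\mapsto\int_0^1DF(t,x)(0,h)\,dt.
\]
This expression is linear in $h$ and continuous on $U_1\times E_0$. By the same criterion $I(F)$ is $\ssc^1$, and $T(I(F))=I(F')$ for the sc-smooth map
\[
	F':[0,1]\times TU\to\R^{2d},\qquad F'(t,x,h):=\big(F(t,x),DF(t,x)(0,h)\big).
\]
Induction on $k$, for all $U$, $d$, and $F$ at once, shows that $I(F)$ is $\ssc^k$ for every $k$.
\end{proof}

\begin{proposition}\label{prop:poincare}
Let $W$ be an open neighborhood of a point $x$ in an M-polyfold. There is an open neighborhood $V\subset W$ of $x$ such that the inclusion $V\to W$ is null-homotopic, and such that for every $m$ and every closed form $\omega\in\Omega^k(W^m)$:
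\begin{itemize}
	\item if $k=0$, then the restriction of $\omega$ to $V$ is constant;
	\item if $k\geq1$, then $\omega=d\eta$ on $V$ for some $\eta\in\Omega^{k-1}(V^m)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $W$ is an open subset of a retract $O=r(U)$, where $U\subset C\subset E$. Choose $R>0$ such that the convex set $Q:=C\cap B(x,R)$ lies in $r^{-1}(W)$. Choose a smooth point $q\in Q$, and put
\[
	V:=O\cap Q\subset W,\qquad c_t(y):=q+t(y-q).
\]
The maps $r\circ c_t|_V$, $t\in[0,1]$, form a null-homotopy of the inclusion $V\to W$.

The form $\alpha:=r^*\omega\in\Omega^k(Q^m)$ is closed. By Proposition~\ref{prop:calculus}(iv), it is a $C^1$-function on $Q_{m+2}\times(E_{m+1})^k$. If $k=0$, it follows that $\alpha$ is constant on the convex set $Q_{m+2}$, and hence constant by density. If $k\geq1$, define
\[
	\zeta_y(h_1,\ldots,h_{k-1}):=\int_0^1t^{k-1}\alpha_{c_t(y)}(y-q,h_1,\ldots,h_{k-1})\,dt.
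\]
Since $q$ is a smooth point, $(t,y,h)\mapsto(c_t(y),y-q,h)$ defines a map
\[
	[0,1]\times Q^{m+1}\times(E^m)^{k-1}\to Q^{m+1}\times(E^m)^{k}
\]
which is a continuous polynomial on every level. Hence the integrand is sc-smooth, and Lemma~\ref{lem:integral} gives $\zeta\in\Omega^{k-1}(Q^m)$.

At smooth points and on smooth vectors we may differentiate under the integral. Using $d\alpha=0$, the classical computation gives
\[
	(d\zeta)_y(h_1,\ldots,h_k)=\int_0^1\frac{d}{dt}\Big[t^k\alpha_{c_t(y)}(h_1,\ldots,h_k)\Big]dt=\alpha_y(h_1,\ldots,h_k).
\]
By density, $d\zeta=\alpha$. Since $r$ is the identity on $V$, the restriction $\eta:=\zeta|_V$ satisfies $d\eta=\omega$.
\end{proof}

\subsection{Comparing sc-de Rham cohomology and topological cohomology}

Fix $m\geq0$. For an open set $W\subset Z$ write $X_W:=\pi^{-1}(W)$, and define
\[
	\cA_m^k(W):=\big\{\omega\in\Omega^k(X_W^m)\ \big|\ \omega\text{ is invariant and } d\omega\in\Omega^{k+1}(X_W^m)\big\}.
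\]
The last condition means that $d\omega$ extends from $X_W^{m+1}$ to a form on $X_W^m$. Such an extension is unique, so the condition is local and $\cA_m^k$ is a sheaf on $Z$. By $d^2=0$ and the Leibniz rule, $\cA_m^*$ is a sheaf of differential graded algebras.

\begin{proposition}\label{prop:resolution}
For every $m\geq 0$, the sequence
\[
	0\to\underline\R\to\cA_m^0\xrightarrow{d}\cA_m^1\xrightarrow{d}\cdots
\]
is a resolution of the constant sheaf on $Z$ by fine sheaves.
\end{proposition}

\begin{proof}
If $\lambda$ is an sc-smooth function on $Z$, then $d(\lambda\circ\pi)$ is a component of the tangent map of $\lambda\circ\pi$, and so it belongs to $\Omega^1(X)$. Hence $\lambda$ defines an element of $\cA_m^0(Z)$, and multiplication by $\lambda$ is an endomorphism of each $\cA_m^k$. By Theorem~\ref{thm:partition}, these sheaves are fine.

The map $\underline\R\to\cA_m^0$ is injective because smooth points are dense. Now let $\omega\in\cA_m^k(W)$ be closed, and let $\pi(x)\in W$. Let $G$ and $U_x$ be as in Proposition~\ref{prop:local}, and apply Proposition~\ref{prop:poincare} to the neighborhood $X_W\cap U_x$ of $x$. After replacing the resulting neighborhood $V$ by $\bigcap_{g\in G}gV$, we may assume that $V$ is $G$-invariant.

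If $k=0$, then $\omega$ is constant on $V$, and by invariance it is constant over $\pi(V)$. If $k\geq1$, then $\omega$ has a primitive $\eta\in\Omega^{k-1}(V^m)$. The average $|G|^{-1}\sum_gg^*\eta$ is again a primitive, and by Lemma~\ref{lem:descent} it extends to an invariant primitive over $\pi(V)$. This primitive belongs to $\cA_m^{k-1}(\pi(V))$, because its exterior derivative is $\omega$.
\end{proof}

We use the following standard facts from \cite[Chs.~II--III]{B}. On a paracompact space, the global sections of a fine resolution of $\underline\R$ compute the \v{C}ech cohomology with real coefficients. This identification is natural with respect to continuous maps and morphisms of resolutions, and it respects products if the resolution is a sheaf of differential graded algebras. If, in addition, every neighborhood of every point contains a smaller neighborhood whose inclusion is null-homotopic, then \v{C}ech and singular cohomology agree.

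\begin{theorem}
For every polyfold $Z=|X|$ there is an isomorphism of graded algebras
\[
	H^*_{\dR}(Z)\;\cong\;\check H^*(Z;\R),
\]
natural with respect to sc-smooth functors. Every class is represented by a closed invariant form in $\Omega^*(X)$, with no shift of levels. If $Z$ is an M-polyfold, then $H^*_{\dR}(Z)$ is also isomorphic to the singular cohomology $H^*(Z;\R)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:resolution}, $H^*(\cA_m^*(Z))\cong\check H^*(Z;\R)$ for every $m$. The inclusion $\cA_m^*\to\cA_{m+1}^*$ is a morphism of resolutions which extends the identity of $\underline\R$. It therefore induces the identity of $\check H^*(Z;\R)$.

Every invariant form in $\Omega^*(X^m)$ belongs to $\cA^*_{m+1}(Z)$. Hence $\Omega^*_\infty(Z)$ is the increasing union of the complexes $\cA_m^*(Z)$. Since cohomology commutes with direct limits,
\[
	H^*_{\dR}(Z)=\varinjlim_mH^*(\cA_m^*(Z))\cong H^*(\cA_0^*(Z))\cong\check H^*(Z;\R).
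\]
This also proves the statement about representatives. Pullback by an sc-smooth functor is a morphism of these resolutions over the induced map of orbit spaces, which gives naturality. The last assertion follows from the null-homotopies in Proposition~\ref{prop:poincare}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
R.~Bonic and J.~Frampton, \emph{Smooth functions on Banach manifolds}, J. Math. Mech. \textbf{15} (1966), 877--898.

\bibitem{B}
G.~E. Bredon, \emph{Sheaf theory}, 2nd ed., Graduate Texts in Mathematics, vol.~170, Springer, 1997.

\bibitem{DHR}
S.~Dantas, P.~H\'ajek, and T.~Russo, \emph{Smooth norms in dense subspaces of $\ell_p(\Gamma)$ and operator ranges}, arXiv:2205.11282.

\bibitem{DFH}
R.~Deville, V.~Fonf, and P.~H\'ajek, \emph{Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces}, Israel J. Math. \textbf{105} (1998), 139--154.

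\bibitem{DGZ}
R.~Deville, G.~Godefroy, and V.~Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, 1993.

\bibitem{FFGW}
O.~Fabert, J.~W. Fish, R.~Golovko, and K.~Wehrheim, \emph{Polyfolds: a first and second look}, EMS Surv. Math. Sci. \textbf{3} (2016), 131--208.

\bibitem{FZW}
B.~Filippenko, Z.~Zhou, and K.~Wehrheim, \emph{Counterexamples in scale calculus}, arXiv:1807.02591.

\bibitem{Go}
V.~Goodman, \emph{Quasi-differentiable functions on Banach spaces}, Proc. Amer. Math. Soc. \textbf{30} (1971), 367--370.

\bibitem{H}
P.~H\'ajek, \emph{Smooth norms that depend locally on finitely many coordinates}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3817--3821.

\bibitem{HWZ3}
H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{A general Fredholm theory III: Fredholm functors and polyfolds}, Geom. Topol. \textbf{13} (2009), 2279--2387. Numbering as in arXiv:0810.0736.

\bibitem{HWZint}
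H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Integration theory on the zero sets of polyfold Fredholm sections}, Math. Ann. \textbf{346} (2010), 139--198. Numbering as in arXiv:0711.0781.

\bibitem{HWZsc}
H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Sc-smoothness, retractions and new models for smooth spaces}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 665--788.

\bibitem{HWZbasic}
H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Polyfold and Fredholm theory I: Basic theory in M-polyfolds}, arXiv:1407.3185.

\bibitem{HWZbook}
H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Polyfold and Fredholm theory}, Springer, 2021. Numbering as in arXiv:1707.08941.

\bibitem{K}
J.~Kurzweil, \emph{On approximation in real Banach spaces}, Studia Math. \textbf{14} (1954), 214--231.

\bibitem{P}
R.~S. Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology \textbf{5} (1966), 1--16.

\bibitem{R}
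H.~P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 2411--2413.

\bibitem{V}
J.~Vanderwerff, \emph{Fr\'echet differentiable norms on spaces of countable dimension}, Arch. Math. (Basel) \textbf{58} (1992), 471--476.

\end{thebibliography}

\end{document}
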